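\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Le}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\im}{\operatorname{Im}}

\title{Infinite-Soliton Solutions of the Nonlocal Nonlinear Schr\"odinger Equation and a Sharp Threshold for Their Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
G\"urses and Pekcan obtained one-, two-, and three-soliton solutions of the space reflection symmetric nonlocal nonlinear Schr\"odinger (NLS) equation by the Hirota method, and found both singular and non-singular ones. We allow infinitely many solitons with imaginary wave numbers. We show that the resulting formula solves the initial value problem for every datum $q_0=\int_0^\infty e^{i\xi x}d\mu(\xi)$ with $\int(\xi^{-1}+\xi^2)\,d|\mu|<\infty$, whether periodic, almost periodic, or decaying. We then determine the size at which singularities begin. If $y\int e^{-\xi y}d|\mu|\le \pi^{-1}\ln(1+\sqrt2)$ for all $y>0$, the solution is global and bounded, and it is almost periodic in time when $\mu$ is discrete. The constant is sharp in both the focusing and the defocusing case: above it there are trigonometric polynomials and Schwartz functions that blow up in finite time.
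\end{abstract}

\section{Introduction}

The Ablowitz--Kaup--Newell--Segur hierarchy \cite{AKNS} contains the NLS system
\begin{equation}\label{sys}
iq_t=q_{xx}-2q^2r,\qquad ir_t=-r_{xx}+2r^2q .
\end{equation}
The reduction $r(t,x)=k\bar q(t,-x)$, $k=\pm1$, of Ablowitz and Musslimani \cite{AM} turns it into the space reflection symmetric (S-symmetric) nonlocal NLS equation
\begin{equation}\label{nnls}
iq_t(t,x)=q_{xx}(t,x)-2k\,q^2(t,x)\,\bar q(t,-x).
\end{equation}
It is focusing for $k=-1$ and defocusing for $k=1$.

G\"urses and Pekcan \cite{GP}, whose notation we follow with their $a=i/2$, derived the one-, two-, and three-soliton solutions of (\ref{sys}). They also found constraints under which these solve (\ref{nnls}). The simplest non-singular solution in their family has an imaginary wave number:
\begin{equation}\label{one}
q(t,x)=\frac{c\,e^{i\beta x+i\beta^2t}}{1+k\dfrac{|c|^2}{4\beta^2}\,e^{2i\beta x}},\qquad 0<|c|<2\beta .
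\end{equation}
Regularity was examined there for one soliton and in a two-soliton example.

Formulas for any finite number of solitons were given later in \cite{CDLZ,FLAM,Yang}, and Yang \cite{Yang} observed that repeated collapse is typical. For the initial value problem, Genoud \cite{Gen} showed that data arbitrarily small in $H^1$ can blow up. Decaying data of small $L^1$ norm give global solutions \cite{ZF,RS,Tak}, but these results do not cover periodic data such as (\ref{one}).

The solution (\ref{one}) has only positive Fourier frequencies, and (\ref{nnls}) preserves this property. For one-sided data of any size, Chen, Lu, and Wang \cite{CLW} constructed global generalized solutions, and Nakanishi and Wang \cite{NW} did so for very general equations. Their spaces contain objects rougher than tempered distributions. So their results leave open whether a solution remains a bounded function.

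Our aim is to answer this question by the Hirota method. We consider the data
\begin{equation}\label{data}
q_0(x)=\int_{(0,\infty)} e^{i\xi x}\,d\mu(\xi),\qquad \|\mu\|:=\int(\xi^{-1}+\xi^2)\,d|\mu|<\infty,
\end{equation}
and write $\M$ for this space of complex measures on $(0,\infty)$. We first prove that \emph{every} such datum evolves as a superposition of solitons of the type (\ref{one}), with explicit amplitudes (Theorem \ref{ivp}). We then measure the datum by
\begin{equation}\label{crit}
[\mu]=\sup_{y>0}\;y\int e^{-\xi y}\,d|\mu|(\xi),
\end{equation}
a norm invariant under the scaling $q\to\lambda q(\lambda^2t,\lambda x)$ of (\ref{nnls}). Our main result, Theorem \ref{main}, is that for either sign of $k$ all data with $[\mu]\le\gamma$ give global solutions \emph{if and only if}
\begin{equation}\label{gam}
\gamma\le\gamma_*=\frac{\ln(1+\sqrt2)}{\pi}=0.2805\ldots
\end{equation}
No decay, spectral gap, or Diophantine condition is required. We know of no earlier sharp threshold for this class of data.

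The paper is organized as follows. Section 2 treats the NLS system. There we pass from $N$ solitons to infinitely many and solve the initial value problem. In Section 3 we impose the nonlocal reduction, separate the non-singular solutions from the singular ones, and give examples.

\section{Hirota Method for the NLS System with Infinitely Many Solitons}

We allow $x$ to be complex, with $\im x\ge0$. Given two \emph{amplitudes} $\nu,\sigma\in\M$, put
\[
d\nu_{t,x}=e^{i\xi x+i\xi^2t}d\nu(\xi),\qquad d\sigma_{t,x}=e^{i\eta x-i\eta^2t}d\sigma(\eta).
\]
On $L^2(0,\infty)$ we use the bilinear pairing $(g,h)=\int_0^\infty gh\,ds$. Let $e_\xi(s)=e^{-\xi s}$ and $P_\xi h=(e_\xi,h)e_\xi$. Then $(e_\xi,e_\eta)=1/(\xi+\eta)$, and $P_\xi$ has trace norm $\|P_\xi\|_1=1/(2\xi)$. Define
\begin{equation}\label{AB}
A=\int P_\xi\,d\nu_{t,x},\quad B=\int P_\eta\,d\sigma_{t,x},\quad \varphi=\int e_\xi\,d\nu_{t,x},\quad \psi=\int e_\eta\,d\sigma_{t,x}.
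\end{equation}
The Hankel operators $A$ and $B$ are of trace class. These integrals are holomorphic for $\im x>0$ and tend to zero as $\im x\to\infty$, uniformly in $t$ and $\operatorname{Re}x$. They have one $t$-derivative and two $x$-derivatives that are bounded and continuous for $\im x\ge0$. We set $f=\det(I+AB)$ and, where $f\neq0$,
\begin{equation}\label{qr}
q=\int d\nu_{t,x}-\big(\varphi,B(I+AB)^{-1}\varphi\big),\qquad
r=\int d\sigma_{t,x}-\big(\psi,A(I+BA)^{-1}\psi\big).
\end{equation}
We also need
\[
u(\xi)=1-\big(e_\xi,B(I+AB)^{-1}\varphi\big),\qquad v(\eta)=\big(e_\eta,(I+AB)^{-1}\varphi\big),
\]
and the functions $\tilde u(\eta)$, $\tilde v(\xi)$ obtained from them by exchanging $(A,\varphi)$ with $(B,\psi)$. Thus $q=\int u\,d\nu_{t,x}$ and $r=\int\tilde u\,d\sigma_{t,x}$.

We use the following standard facts about a trace class operator $K$ \cite{GK,Simon}. The determinant $\det(I+K)$ is Lipschitz on bounded sets of the trace class, and
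\begin{equation}\label{det}
|\det(I+K)-1|\le e^{\|K\|_1}-1,\qquad |\det(I+K)|\,\|(I+K)^{-1}\|\le e^{\|K\|_1}.
\end{equation}
If $\|K\|<1$, then $|\ln\det(I+K)|\le\|K\|_1/(1-\|K\|)$.

\subsection{$N$-Soliton Solution of the NLS System}

Suppose first that $\nu$ and $\sigma$ have finite supports. Introduce the matrices
\[
(Ch)(\eta)=\int\frac{h(\xi)\,d\nu_{t,x}(\xi)}{\xi+\eta},\qquad (Dh)(\xi)=\int\frac{h(\eta)\,d\sigma_{t,x}(\eta)}{\xi+\eta}.
\]
Then $f=\det(I+CD)$, and the Cauchy--Binet formula gives Hirota's sum
\[
f=\sum_{n\ge0}\frac1{n!^2}\int\Big(\det\Big[\frac1{\xi_j+\eta_l}\Big]_{j,l=1}^n\Big)^2\prod_{j=1}^n d\nu_{t,x}(\xi_j)\,d\sigma_{t,x}(\eta_j).
\]
This is the function $f$ of \cite{GP} for $N$ solitons, with wave numbers $k_j=i\xi_j$, $\ell_j=i\eta_j$ and with $e^{\delta_j}=\nu(\{\xi_j\})$, $e^{\alpha_j}=\sigma(\{\eta_j\})$.

Where $f\ne0$, the linear map $L(U,V)=(U+DV,\,V-CU)$ is invertible. The definitions give
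\[
L(u,v)=(1,0),\qquad L(-\tilde v,\tilde u)=(0,1).
\]
Put $q_1=\int\xi u\,d\nu_{t,x}$ and $q_2=\int\tilde v\,d\nu_{t,x}$. We have $C(\xi h)=\int h\,d\nu_{t,x}-\eta Ch$, and similarly for $D$. Using this, and differentiating $L(u,v)=(1,0)$ for the last two identities, we find
\begin{gather*}
L(\xi\tilde v,\eta\tilde u)=(r,\ \eta-q_2),\\
L(u_x,\ v_x+i\eta v)=(0,\ iq),\qquad L(u_t,\ v_t-i\eta^2v)=(0,\ iq_1-i\eta q).
\end{gather*}
Exchanging $\nu$ with $\sigma$ and $t$ with $-t$ exchanges $q$ with $r$. The identity for the $x$-derivatives and its image under this symmetry give
\begin{equation}\label{ZS}
u_x=-iq\tilde v,\quad \tilde v_x+i\xi\tilde v=iru,\qquad \tilde u_x=-irv,\quad v_x+i\eta v=iq\tilde u .
\end{equation}
These hold for all $\xi,\eta>0$, since any point can be added to the supports with weight zero.

It follows that $q_x=iq_1-iqq_2$. The identity for the $t$-derivatives then yields
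\[
u_t=-i\xi q\tilde v+iqru-q_x\tilde v .
\]
Together with (\ref{ZS}) this gives $iu_t-u_{xx}-2i\xi u_x=-2qru$. Integrating against $\nu_{t,x}$ we obtain the first equation of (\ref{sys}). The second follows by symmetry.

Finally, $(CD)_xh=i\int Dh\,d\nu_{t,x}+i[CD,\eta]h$. The commutator does not contribute to the trace of $(I+CD)^{-1}(CD)_x$, so
\[
(\ln f)_x=i\int D(I+CD)^{-1}1\,d\nu_{t,x}=iq_2 .
\]
By (\ref{ZS}) we have $(q_2)_x=iqr$, and hence
\begin{equation}\label{trace}
(\ln f)_{xx}=-qr .
\end{equation}

\subsection{Infinite-Soliton Solution of the NLS System}

Now let $\nu,\sigma\in\M$ be arbitrary. Restrict them to $[1/N,N]$, cut this interval into pieces of length at most $N^{-2}$, and move the mass of each piece to its left end. By dominated convergence, the integrals in (\ref{AB}) and (\ref{qr}) converge as $N\to\infty$ at each $(t,x)$, and so do their derivatives listed above. The identities of Section 2.1 depend continuously on these quantities where $f\neq0$. This proves the following statement.

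\begin{pro}\label{hirota}
For all $\nu,\sigma\in\M$, the functions (\ref{qr}) satisfy (\ref{sys}), (\ref{ZS}), and (\ref{trace}) wherever $f\ne0$.
\end{pro}

\noindent\textbf{Remark 1.} Formulas of the type (\ref{qr}) are known from the direct linearization method \cite{NQLC} and from the Hankel operator method of P\"oppe \cite{BP,DMS}. We included the derivation because we need (\ref{ZS}) and (\ref{trace}). The next subsection follows the idea of Gasymov \cite{Gas}, who parametrized Hill operators with one-sided potentials by spectral residues; see also \cite{GU}.

\subsection{Soliton Amplitudes from the Initial Data}

Let $q_0=\int e^{i\xi x}d\mu$ and $r_0=\int e^{i\xi x}d\rho$, where $\mu,\rho\in\M$. For positive $\xi_0,\dots,\xi_{2n}$ put
\[
S=\xi_0+\dots+\xi_{2n},\qquad \Delta_n=\prod_{j=1}^n(\xi_0+\dots+\xi_{2j-1})(\xi_{2j-1}+\dots+\xi_{2n}),\qquad\Delta_0=1 .
\]
We define $\nu=\sum_{n\ge0}\nu_n$ by
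\begin{equation}\label{amp}
\int\Phi\,d\nu_n=\int\frac{\Phi(S)}{\Delta_n}\,d\mu(\xi_0)\,d\rho(\xi_1)\,d\mu(\xi_2)\cdots d\rho(\xi_{2n-1})\,d\mu(\xi_{2n}),
\end{equation}
and we define $\sigma$ in the same way with $\mu$ and $\rho$ exchanged.

These series converge for data of any size. Dropping terms, we have
\[
S\Delta_n\ge\prod_{j=0}^n(\xi_0+\xi_2+\dots+\xi_{2j})\prod_{j=1}^n(\xi_{2j-1}+\xi_{2j+1}+\dots+\xi_{2n-1}).
\]
The average of $1/\big(a_1(a_1+a_2)\cdots(a_1+\dots+a_m)\big)$ over all orderings of $a_1,\dots,a_m$ is $1/(m!\,a_1\cdots a_m)$. Also $1+S^3\le(2n+1)^2\prod_j(1+\xi_j^3)$. Symmetrizing the even and the odd variables separately gives
\begin{equation}\label{bound}
\int\frac{S^{-1}+S^2}{\Delta_n}\,d|\mu|\,d|\rho|\cdots d|\mu|\le\frac{(2n+1)^2}{n!\,(n+1)!}\,\|\mu\|^{n+1}\|\rho\|^n .
\end{equation}
Hence $\nu,\sigma\in\M$.

\begin{Le}\label{init}
With the amplitudes (\ref{amp}), for all $\im x\ge0$ we have $q(0,x)=q_0(x)$, $r(0,x)=r_0(x)$, and
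\begin{equation}\label{f0}
f(0,x)=\exp\iint\frac{e^{i(\xi+\eta)x}}{(\xi+\eta)^2}\,d\mu(\xi)\,d\rho(\eta).
\end{equation}
\end{Le}

\begin{proof}
We work at $t=0$ on the ray $x=iy$, $y\ge Y$, with $Y$ large. For functions $Q,R$ whose $L^1(Y,\infty)$ norms are at most $1/2$, let
\[
(T_\xi h)(y)=\int_y^\infty Q(y_1)\int_{y_1}^\infty e^{-\xi(y_2-y_1)}R(y_2)h(y_2)\,dy_2\,dy_1 .
\]
This operator has norm at most $1/4$ on bounded functions. Therefore $U_\xi[Q,R]=(I+T_\xi)^{-1}1$ exists, and
\[
|U_\xi[Q,R]-U_\xi[Q',R']|\le\|Q-Q'\|_{L^1}+\|R-R'\|_{L^1}.
\]
Once $\int e^{-\xi Y}\xi^{-1}d(|\nu|+|\sigma|)<1$, there is thus at most one such pair satisfying
\begin{equation}\label{fix}
Q(y)=\int U_\xi[Q,R](y)\,e^{-\xi y}d\nu(\xi),\qquad R(y)=\int U_\eta[R,Q](y)\,e^{-\eta y}d\sigma(\eta).
\end{equation}
We exhibit two solutions. By symmetry it suffices to check the first equation for each.

The first is $(Q,R)=(q(0,iy),r(0,iy))$. These functions are integrable at infinity by (\ref{qr}), since
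\[
\int_0^\infty\|\varphi(0,iy)\|^2dy\le\tfrac14\|\nu\|^2
\]
and likewise for $\psi$. By (\ref{ZS}) we have $u_y=Q\tilde v$ and $\tilde v_y=\xi\tilde v-Ru$. Moreover $u\to1$ and $\tilde v\to0$ as $y\to\infty$. Hence $u=U_\xi[Q,R]$, and (\ref{fix}) is the identity $q=\int u\,d\nu_{0,iy}$.

The second is $(Q,R)=(q_0(iy),r_0(iy))$. In this case
\[
T_\xi e^{-cy}=\iint\frac{e^{-(c+a+b)y}}{(\xi+c+a)(c+a+b)}\,d\rho(a)\,d\mu(b),\qquad c\ge0 .
\]
Put $w_0=0$ and $w_j=\xi_1+\dots+\xi_{2j}$. Iterating and using (\ref{amp}), we find for $0\le l\le n$ that
\[
\int\big((-T_\xi)^{n-l}1\big)e^{-\xi y}d\nu_l(\xi)=
\int\frac{e^{-Sy}\,d\mu(\xi_0)\,d\rho(\xi_1)\cdots d\mu(\xi_{2n})}{\prod_{j=1}^n(\xi_0+\dots+\xi_{2j-1})\ \prod_{0\le j\le n,\,j\ne l}(w_l-w_j)} .
\]
For $n\ge1$ the sum over $l$ vanishes, because the residues of $\prod_{j=0}^n(z-w_j)^{-1}$ add up to zero. The term $n=0$ equals $Q(y)$. The double series converges absolutely by (\ref{bound}), so (\ref{fix}) holds.

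Thus the two pairs agree on the ray. By analytic continuation they agree in the open half-plane away from the zeros of $f(0,\cdot)$. Such a zero would be a double pole of $(\ln f)_{xx}=-q_0r_0$, so there are none. Integrating twice from $x=i\infty$ gives (\ref{f0}). All the identities extend to real $x$ by continuity.
\end{proof}

\subsection{Initial Value Problem for the NLS System}

By a \emph{solution} we mean a classical solution for real $x$ such that $q,r,q_x,r_x$ are bounded on $J\times\R$ for every compact time interval $J$ in its domain. Put
\[
m(t)=\inf_{\im x\ge0}|f(t,x)| .
\]
This function is continuous, and $m(0)>0$ by (\ref{f0}). Let $(T_-,T_+)$ be the largest interval containing $0$ on which $m>0$.

\begin{thm}\label{ivp}
Let $\mu,\rho\in\M$. The infinite-soliton solution (\ref{qr}) with the amplitudes (\ref{amp}) is the unique solution of (\ref{sys}) on $(T_-,T_+)$ with the data $q_0,r_0$. If $T_\pm$ is finite, then $\sup_{x\in\R}|qr|\to\infty$ as $t\to T_\pm$.
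\end{thm}

\begin{proof}
Existence follows from Proposition \ref{hirota} and Lemma \ref{init}. By (\ref{det}), the required bounds hold in the whole half-plane.

For uniqueness let $(w,\tilde w)$ be the difference of two solutions. Take a smooth compactly supported $\chi$ equal to $1$ near $0$, and put $E=\int\chi(x/R)^2(|w|^2+|\tilde w|^2)\,dx$. Since $w_x$ and $\tilde w_x$ are bounded on compact time intervals, an integration by parts gives
\[
|E'|\le cE+cR^{-1/2}E^{1/2}\le 2c\,(E+R^{-1}).
\]
Gronwall's inequality gives $E=O(1/R)$, so $w=\tilde w=0$.

Now suppose that $T_+<\infty$ and that $|qr|\le M$ on $\R$ along a sequence $t_n\uparrow T_+$. By the Phragm\'en--Lindel\"of principle the same bound holds for $\im x\ge0$. For large $Y$, (\ref{det}) and Cauchy's estimate show that $\ln f$ and $(\ln f)_x$ are bounded on $\im x\ge Y$, uniformly in $t$. Integrating (\ref{trace}) twice downward from $\im x=Y$ bounds $\ln f(t_n,x)$ uniformly in $n$ and $x$. This contradicts $m(T_+)=0$. The same argument applies to $T_-$.
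\end{proof}

\section{Nonlocal Reduction of the NLS System}

The condition $r_0(x)=k\bar q_0(-x)$ means $\rho=k\bar\mu$. By (\ref{amp}) it implies
\begin{equation}\label{red}
\sigma=k\bar\nu .
\end{equation}
This is the infinite-soliton form of the constraints $\ell_j=-\bar k_j$, $e^{\alpha_j}=ke^{\bar\delta_j}$ of \cite{GP}. For real $x$ it gives $B(t,x)=k\bar A(t,-x)$ and $\psi(t,x)=k\bar\varphi(t,-x)$, so (\ref{qr}) satisfies $r(t,x)=k\bar q(t,-x)$.

Theorem \ref{ivp} therefore solves (\ref{nnls}) for every datum (\ref{data}). The solution is global exactly when $m(t)>0$ for all $t$. Otherwise $\sup_x|q|$ tends to infinity in finite time, and we say that it \emph{blows up}.

To decide between these cases, let $p$ be a positive measure on $(0,\infty)$ such that $\hat p(y)=\int e^{-\xi y}dp$ is finite for $y>0$. We say that $\mu$ \emph{lies under} $p$ if
\[
\int e^{-\xi y}d|\mu|\le\hat p(y)\qquad\text{for all }y>0 .
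\]
Let $\nu^p$ be the positive measure given by (\ref{amp}) with $\mu=\rho=p$. Define
\[
K_p(y)=\int e^{-\xi y}d\nu^p,\qquad
\Lambda(p)=\sup_{h\ge0,\ \|h\|_{L^2}=1}\iint K_p(s+s')h(s)h(s')\,ds\,ds' .
\]
If $p\in\M$, then $\Lambda(p)$ is the norm of the positive compact operator $\int P_\xi\,d\nu^p$.

Write each of the $2n$ factors of $1/\Delta_n$ as $1/c=\int_0^\infty e^{-cs}ds$. The $n$-th term of $K_p(y)$ then becomes
\[
\int_{(0,\infty)^{2n}}\ \prod_{j=0}^{2n}\hat p\big(y+L_j(s)\big)\,ds,
\]
where the $L_j\ge0$ are linear forms independent of $p$. Consequently,
\begin{equation}\label{mono}
\mu\text{ lies under }p\quad\Longrightarrow\quad K_{|\mu|}\le K_p\ \text{ and }\ \Lambda(|\mu|)\le\Lambda(p).
\end{equation}

\subsection{Non-Singular Solutions of the Nonlocal NLS Equation}

\begin{thm}\label{glob}
Let $k=\pm1$, $\mu\in\M$, and $\Lambda(|\mu|)<1$. Then the solution of (\ref{nnls}) is global and bounded on $\R^2$. Moreover:
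\begin{enumerate}
\item[(i)] If $\mu$ is discrete, then $q$ is uniformly almost periodic in $(t,x)$. If $\mu$ is supported on $\beta\mathbb N$, then $q$ has period $2\pi/\beta$ in $x$ and $2\pi/\beta^2$ in $t$.
\item[(ii)] Let $q^s$ be the solution whose datum is the singular part $\mu^s$ of $\mu$ with respect to Lebesgue measure. Then $\sup_x|q-q^s|\to0$ as $t\to\pm\infty$.
\end{enumerate}
\end{thm}

\begin{proof}
The kernels of $A$ and $B$ are bounded in modulus by $K_{|\mu|}(s+s')$. Hence $\|A\|,\|B\|\le\Lambda(|\mu|)<1$ for all $t$ and all $\im x\ge0$. So $\ln f$ and $(I+AB)^{-1}$ are uniformly bounded, and the solution is global and bounded.

If $\mu$ is discrete, so is $\nu$. The integrals (\ref{AB}) are then absolutely convergent series in $e^{i\xi x\pm i\xi^2t}$, and the Neumann series in (\ref{qr}) converges uniformly. If $\mu$ is supported on $\beta\mathbb N$, so is $\nu$. This proves (i).

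For (ii), note that $\Lambda(|\mu^s|)\le\Lambda(|\mu|)$. By (\ref{amp}), the amplitudes of $\mu$ and $\mu^s$ differ by an absolutely continuous measure. So each integral in (\ref{AB}) and (\ref{qr}) differs from its counterpart by $\int G(\xi)e^{i\xi x\pm i\xi^2t}d\xi$, where $G$ is an integrable function with values in a Banach space. Approximate $G$ in $L^1$ by step functions and use van der Corput's bound $|\int_a^be^{i\xi x\pm i\xi^2t}d\xi|\le c|t|^{-1/2}$. These differences then tend to zero uniformly in real $x$. Since $\|A\|$ and $\|B\|$ stay below a constant less than $1$, so does $q-q^s$.
\end{proof}

Part (ii) says that, in this range, a dispersive one-sided perturbation of a periodic or almost periodic solution disappears without leaving a phase shift.

\medskip
\noindent\textbf{Example 1.} One can also prescribe $\nu$ directly. For the solitons of \cite{GP} with $k_j=i\beta_j$ and $\beta_j>0$, we have $\|A\|,\|B\|\le\sum_j|e^{\delta_j}|/(2\beta_j)$. They are bounded and non-singular whenever this sum is less than $1$. For the three-soliton solution with $(k_1,k_2,k_3)=(i,2i,3i)$ and $e^{\delta_j}=1$, the sum is $11/12$.

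\subsection{Singular Solutions of the Nonlocal NLS Equation}

The proof of Theorem \ref{glob} discards every sign and phase in (\ref{amp}), so it may seem wasteful. We now show that the time evolution can bring all these terms into phase at once.

\begin{thm}\label{blow}
Let $k=\pm1$ and $1<\Lambda(p)\le\infty$. Then there is a datum lying under $p$ with $T_+<\infty$. It can be chosen to be a trigonometric polynomial with positive coefficients and rational frequencies. It can also be chosen to be a Schwartz function.
\end{thm}

\begin{proof}
\emph{Step 1: the data.} By monotone convergence we may restrict $p$ to a compact interval $[\delta,R]\subset(0,\infty)$ and keep $\Lambda(p)>1$. Let $M$ be its mass, and let
\[
b(\theta)=\inf\{\xi:\ p((0,\xi])\ge\theta M\},\qquad 0<\theta\le1 .
\]
The function $b$ is nondecreasing, and $\int\Phi\,dp=M\int_0^1\Phi(b(\theta))\,d\theta$. Choose numbers $\beta_1,\dots,\beta_N$, algebraically independent over $\mathbb Q$, with
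\begin{equation}\label{int}
b(j/N)<\beta_j<b(j/N)+1/N .
\end{equation}
Put $\mu_N=(M/N)\sum_j\delta_{\beta_j}$. These measures lie under $p$, are supported in $[\delta,R+1]$, and converge weakly to $p$. Let $A_N,B_N,f_N$ be the corresponding operators and determinant.

\emph{Step 2: the time and the place.} Let $\omega=1$ if $k=-1$ and $\omega=i$ if $k=1$, so that $k\omega^2=-1$. The numbers $\beta_j^2$ and $2\beta_j\beta_l$, $j<l$, are linearly independent over $\mathbb Q$, and so are the $\beta_j$. By Kronecker's theorem there are $t_N>0$ and $x_N\in\R$ such that, for all $j$ and all $l\ne j$,
\[
|e^{i\beta_j^2t_N}-1|<\frac1N,\qquad |e^{2i\beta_j\beta_lt_N}+1|<\frac1N,\qquad |e^{i\beta_jx_N}-\omega|<\frac1N .
\]
Let $S$ be a sum of $2n+1$ \emph{distinct} numbers $\beta_j$. Then $S^2$ has $n(2n+1)\equiv n\pmod2$ cross terms. For fixed $n$ we therefore get
\begin{equation}\label{phase}
k^n\,e^{iSx_N\pm iS^2t_N}=k^n(-1)^n\omega^{2n+1}+O(1/N)=\omega+O(1/N).
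\end{equation}
The limit does not depend on $n$.

\emph{Step 3: the limit.} Since $\rho=k\mu_N$, the measure $\nu_n$ in (\ref{amp}) is $k^n$ times the $n$-th term of $\nu^{\mu_N}$, and $\sigma_n=k\nu_n$. For fixed $n$, the tuples with a repeated index contribute $O(1/N)$, because their proportion is $O(1/N)$ and $\Delta_n\ge\delta^{2n}$. By (\ref{bound}), the tail of the series in $n$ is small uniformly in $N$. Hence (\ref{phase}) and weak convergence give, in trace norm and for each $z$ with $\im z\ge0$,
\[
A_N(t_N,x_N+z)\to\omega H(z),\qquad B_N(t_N,x_N+z)\to k\omega H(z),
\]
where $H(z)=\int e^{i\xi z}P_\xi\,d\nu^p$. The $f_N$ are uniformly bounded, so by Vitali's theorem
\[
f_N(t_N,x_N+z)\to\det\big(I-H(z)^2\big)
\]
locally uniformly in $\im z>0$.

The operator $H(iy)$ is positive and compact. Its norm is continuous in $y$, equals $\Lambda(p)>1$ at $y=0$, and tends to $0$ as $y\to\infty$. So it has the eigenvalue $1$ for some $y>0$. The limit function vanishes there and is not identically zero. By Hurwitz's theorem, $f_N(t_N,\cdot)$ has a zero in the open half-plane for large $N$. Thus $T_+\le t_N$.

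\emph{Step 4: the form of the datum.} Fix such an $N$ and $t_N$. By (\ref{amp}) and (\ref{bound}), the function $f(t_N,\cdot)$ depends continuously on $\mu$, locally uniformly, under weak convergence of positive measures on $[\delta,R+1]$. So the zero persists if the $\beta_j$ are replaced by nearby rational numbers. It also persists if each atom is replaced by a narrow smooth bump of the same mass. As long as the supports stay in the intervals (\ref{int}), the new data lie under $p$.
\end{proof}

By (\ref{mono}) and Theorems \ref{glob} and \ref{blow}, the single number $\Lambda(p)$ decides whether all data under $p$ are global, apart from the borderline case $\Lambda(p)=1$.

\subsection{The Sharp Threshold}

The condition $[\mu]\le\gamma$ says that $\mu$ lies under $p=\gamma\,d\xi$, for which $\hat p(y)=\gamma/y$. In this case the series (\ref{amp}) can be summed. Use the variables $S$ and $z_j=(\xi_0+\dots+\xi_{j-1})/S$, $1\le j\le2n$. Then $\nu_n=\gamma^{2n+1}Z_n\,dS$, where
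\[
Z_n=\int_{0<z_1<\dots<z_{2n}<1}\ \prod_{j=1}^n\frac{dz_{2j-1}}{1-z_{2j-1}}\,\frac{dz_{2j}}{z_{2j}}
=\sum_{1\le m_1<\dots<m_n}\frac1{m_1^2\cdots m_n^2}.
\]
The second equality is the classical integral formula for the multiple zeta value $\zeta(2,\dots,2)$. It follows by expanding each $1/(1-z)$ and integrating in order. Euler's product now gives
\[
\sum_{n\ge0}\gamma^{2n+1}Z_n=\gamma\prod_{m\ge1}\Big(1+\frac{\gamma^2}{m^2}\Big)=\frac{\sinh\pi\gamma}{\pi},
\qquad\text{so}\qquad K_p(y)=\frac{\sinh\pi\gamma}{\pi y}.
\]
Hilbert's inequality \cite[Chapter IX]{HLP} states that
\begin{equation}\label{hilb}
\int_0^\infty\!\!\int_0^\infty\frac{h(s)h(s')}{s+s'}\,ds\,ds'<\pi\|h\|_{L^2}^2
\end{equation}
for every nonzero $h\ge0$ in $L^2(0,\infty)$, and that $\pi$ is the best constant. Therefore
\[
\Lambda(\gamma\,d\xi)=\sinh\pi\gamma ,
\]
which equals $1$ exactly at $\gamma=\gamma_*$. We arrive at the main result.

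\begin{thm}\label{main}
Let $k=\pm1$ and $\gamma_*=\pi^{-1}\ln(1+\sqrt2)$.
\begin{enumerate}
\item[(i)] If $\mu\in\M$ and $[\mu]\le\gamma_*$, then the solution of (\ref{nnls}) is global and bounded, and all conclusions of Theorem \ref{glob} hold.
\item[(ii)] For every $\gamma>\gamma_*$ there is a $2\pi$-periodic trigonometric polynomial (\ref{data}) with $[\mu]\le\gamma$ whose solution blows up before $t=2\pi$. There is also a Schwartz datum (\ref{data}) with $[\mu]\le\gamma$ whose solution blows up.
\end{enumerate}
\end{thm}

\begin{proof}
(i) By (\ref{mono}) we have $K_{|\mu|}(y)\le1/(\pi y)$. The operator with kernel $K_{|\mu|}(s+s')$ is compact and positive, and its kernel is nonnegative. So the supremum defining $\Lambda(|\mu|)$ is attained. The strict inequality (\ref{hilb}) then gives $\Lambda(|\mu|)<1$, and Theorem \ref{glob} applies.

(ii) Apply Theorem \ref{blow} with $p=\gamma\,d\xi$. The scaling symmetry makes the rational frequencies integers without changing $[\mu]$. Then $m(t)$ has period $2\pi$ and $m(0)>0$, so $T_+<2\pi$.
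\end{proof}

\noindent\textbf{Example 2.} Let $q_0=\sum_{n\ge1}a_ne^{inx}$ with $\sum n^2|a_n|<\infty$ and
\[
|a_n|\le\gamma_*\qquad\text{for all }n .
\]
Then $\sum|a_n|e^{-ny}\le\gamma_*/(e^y-1)<\gamma_*/y$. The solution is therefore non-singular and $2\pi$-periodic in both $x$ and $t$. The $L^2$ norm and the maximum of such data can be arbitrarily large.

\medskip
\noindent\textbf{Example 3.} If $q_0\in L^1(\R)$ has the form (\ref{data}), then $\mu$ has a density bounded by $\|q_0\|_{L^1}/2\pi$. So the condition $\|q_0\|_{L^1}\le2\ln(1+\sqrt2)$ gives a global solution, which tends to zero uniformly as $t\to\pm\infty$.

\medskip
\noindent\textbf{Example 4.} A measure lies under $p=\alpha\beta\,\delta_\beta$ exactly when it is supported in $[\beta,\infty)$ and has total variation at most $\alpha\beta$. By scaling, $\Lambda(p)$ does not depend on $\beta$, so we take $\beta=1$. Then $\Delta_n=4^nn!^2$, and
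\[
\Lambda(p)=\Big\|\sum_{n\ge0}\frac{\alpha^{2n+1}}{4^nn!^2}\,P_{2n+1}\Big\| .
\]
This is continuous and strictly increasing in $\alpha$, and it equals $1$ at a unique $\alpha_*$. Hence all data with frequencies at least $\beta$ and total variation less than $\alpha_*\beta$ are global, and $\alpha_*$ is the best constant. Taking the trace, and testing on $\sqrt2\,e_1$, we get
\[
\frac\alpha2+\frac{\alpha^3}{32}\le\Lambda(p)\le\frac\alpha2+\frac{\alpha^3}{24}+\frac{\alpha^5}{640}+\frac{\alpha^7}{32256}+\cdots .
\]
The right side is less than $0.99$ at $\alpha=1.6$, and the left side exceeds $1$ at $\alpha=1.7$. Thus $1.6<\alpha_*<1.7$.

\subsection{Large Data for the Nonlocal NLS Equation}

Theorem \ref{blow} produces specially chosen singular solutions. The next result gives blow-up for prescribed data. It shows that the bound $|c|<2\beta$ in (\ref{one}) reflects a constraint on all global one-sided solutions of the focusing equation.

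\begin{thm}\label{large}
Let $\mu\in\M$, and let $\beta>0$ be the smallest point of its support. Assume that $k=-1$, or that $k=1$ and $\mu$ is supported on the odd multiples of $\beta$.
\begin{enumerate}
\item[(i)] If $|\mu(\{\beta\})|>2\beta$, then $T_+<\infty$. The constant $2$ cannot be lowered.
\item[(ii)] For all sufficiently large $\lambda$, the solution with datum $\lambda q_0$ blows up in at least one time direction.
\end{enumerate}
\end{thm}

\begin{proof}
Let $k=-1$. At $x=iy$, (\ref{red}) gives $B=-A^*$, so $f=\det(I-AA^*)$. If $\|A(t,0)\|\ge1$, then $\|A(t,iy)\|=1$ for some $y\ge0$, and $f(t,iy)=0$. Hence for $T_-<t<T_+$ the function
\[
g(t)=2\beta\,\big(e_\beta,A(t,0)e_\beta\big)=\int\frac{2\beta\,e^{i\xi^2t}}{(\xi+\beta)^2}\,d\nu(\xi)
\]
satisfies $|g(t)|<1$. By (\ref{amp}), the measures $\nu$ and $\mu$ agree on $(0,3\beta)$.

If $T_+=\infty$, the mean of $g(t)e^{-i\beta^2t}$ over $t>0$ equals $\mu(\{\beta\})/(2\beta)$ and has modulus at most $1$. This proves (i). The solutions (\ref{one}), for which $\mu(\{\beta\})=c$, show that the constant is sharp.

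For (ii), choose $\chi\in C_c^\infty(0,9\beta^2)$ such that
\[
c_0=2\beta\int\frac{\chi(\xi^2)}{(\xi+\beta)^2}\,d\mu\ne0 ,
\]
and write $\chi(s)=\int e^{ist}X(t)\,dt$. If the solution with datum $\lambda q_0$ is global, then $|\lambda c_0|=|\int gX\,dt|\le\|X\|_{L^1}$. This fails for large $\lambda$.

Finally let $k=1$, with $\mu$ supported on the odd multiples of $\beta$. Then $q(t,x+\pi/\beta)=-q(t,x)$. It follows that $q(t,x+\pi/(2\beta))$ solves (\ref{nnls}) with $k=-1$. Its initial Fourier coefficients have the same moduli, so the first case applies.
\end{proof}

\noindent\textbf{Example 5.} Take $q_0=ce^{i\beta x}$ and either sign of $k$. By Example 4, the solution is non-singular and periodic in time if $|c|\le1.6\,\beta$. By Theorem \ref{large}, it blows up before $t=2\pi/\beta^2$ if $|c|>2\beta$.

\medskip
\noindent\textbf{Remark 2.} Jaquette \cite{Jaq} found a similar alternative for a different equation, $iu_t=\Delta u+u^n$ on a torus. There, small data with positive modes are (quasi)periodic in time, and for $n=2$ large monochromatic data blow up. That work uses a recursion for the Fourier coefficients. Here the soliton formula and the phase alignment (\ref{phase}) make the sufficient condition and the counterexamples meet at one constant.

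\section{Conclusion}

We extended the Hirota solutions of \cite{GP} with imaginary wave numbers to infinitely many solitons, and showed that they give the solution of the S-symmetric nonlocal NLS equation for all data (\ref{data}). Singularities are governed by the norm of one Hankel operator. For the scale-invariant norm (\ref{crit}), the exact threshold is $\pi^{-1}\ln(1+\sqrt2)$, and the endpoint belongs to the global range. By the reflection $x\to-x$, the same results hold for data with only negative frequencies.

The method does not cover data containing frequencies of both signs. We also do not claim that the constant is optimal for the more restrictive conditions in Examples 2 and 3. Whether Theorem \ref{large} holds for all defocusing data remains open.

\begin{thebibliography}{99}
\bibitem{AKNS} M. J. Ablowitz, D. J. Kaup, A. C. Newell, and H. Segur, The inverse scattering transform--Fourier analysis for nonlinear problems, Stud. Appl. Math. \textbf{53}, 249 (1974).
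\bibitem{AM} M. J. Ablowitz and Z. H. Musslimani, Integrable nonlocal nonlinear Schr\"odinger equation, Phys. Rev. Lett. \textbf{110}, 064105 (2013).
\bibitem{GP} M. G\"urses and A. Pekcan, Nonlocal nonlinear Schr\"odinger equations and their soliton solutions, J. Math. Phys. \textbf{59}, 051501 (2018); arXiv:1707.07610.
\bibitem{CDLZ} K. Chen, X. Deng, S. Lou, and D.-J. Zhang, Solutions of nonlocal equations reduced from the AKNS hierarchy, Stud. Appl. Math. \textbf{141}, 113 (2018).
\bibitem{FLAM} B.-F. Feng, X.-D. Luo, M. J. Ablowitz, and Z. H. Musslimani, General soliton solution to a nonlocal nonlinear Schr\"odinger equation with zero and nonzero boundary conditions, arXiv:1712.09172.
\bibitem{Yang} J. Yang, General $N$-solitons and their dynamics in several nonlocal nonlinear Schr\"odinger equations, arXiv:1712.01181.
\bibitem{Gen} F. Genoud, Instability of an integrable nonlocal NLS, C. R. Math. \textbf{355}, 299 (2017).
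\bibitem{ZF} Y. Zhao and E. Fan, Existence of global solutions to the nonlocal Schr\"odinger equation on the line, arXiv:2207.04151.
\bibitem{RS} Y. Rybalko and D. Shepelsky, Global conservative solutions of the nonlocal NLS equation beyond blow-up, arXiv:2209.11261.
\bibitem{Tak} H. Takaoka, On inverse scattering for the nonlocal nonlinear Schr\"odinger equation with slowly decaying data, arXiv:2607.11502.
\bibitem{CLW} J. Chen, Y. Lu, and B. Wang, Global Cauchy problems for the nonlocal (derivative) NLS in $E^s_\sigma$, arXiv:2207.04485.
\bibitem{NW} K. Nakanishi and B. Wang, Global wellposedness of general nonlinear evolution equations for distributions on the Fourier half space, arXiv:2401.09746.
\bibitem{GK} I. C. Gohberg and M. G. Krein, \emph{Introduction to the Theory of Linear Nonselfadjoint Operators} (AMS, 1969), Chapters IV and V.
\bibitem{Simon} B. Simon, \emph{Trace Ideals and Their Applications}, 2nd ed. (AMS, 2005).
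\bibitem{NQLC} F. W. Nijhoff, G. R. W. Quispel, J. van der Linden, and H. W. Capel, On some linear integral equations generating solutions of nonlinear partial differential equations, Physica A \textbf{119}, 101 (1983).
\bibitem{BP} W. Bauhardt and C. P\"oppe, The Zakharov--Shabat inverse spectral problem for operators, J. Math. Phys. \textbf{34}, 3073 (1993).
\bibitem{DMS} A. Doikou, S. J. A. Malham, and I. Stylianidis, Grassmannian flows and applications to non-commutative non-local and local integrable systems, arXiv:2004.01789.
\bibitem{Gas} M. G. Gasymov, Spectral analysis of a class of second-order non-self-adjoint differential operators, Funct. Anal. Appl. \textbf{14}, 11 (1980).
\bibitem{GU} V. Guillemin and A. Uribe, Hardy functions and the inverse spectral method, Comm. Partial Differential Equations \textbf{8}, 1455 (1983).
\bibitem{HLP} G. H. Hardy, J. E. Littlewood, and G. P\'olya, \emph{Inequalities}, 2nd ed. (Cambridge University Press, 1952).
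\bibitem{Jaq} J. Jaquette, Quasiperiodicity and blowup in integrable subsystems of nonconservative nonlinear Schr\"odinger equations, arXiv:2108.00307.
\end{thebibliography}

\end{document}
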